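# Short proofs of the Nadin–Rossi theorems on Fisher–KPP transition waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadin and Rossi proved that a Fisher–KPP equation with space-periodic coefficients and general time dependence has transition waves of every least mean speed above an explicit threshold $c_*$. They also proved, without periodicity, that there is no wave below an explicit threshold $c^*$. We give short proofs of both theorems, with the same thresholds, using only classical parabolic theory. Existence follows from one application of Duhamel's formula and one explicit barrier. Non-existence follows from one subsolution supported in a moving half-space. In both theorems the proofs allow weaker hypotheses.

## 1. Introduction

### 1.1 The theorems

Consider
$$Lu:=\partial_tu-\operatorname{Tr}\big(A(x,t)\nabla^2u\big)+q(x,t)\cdot\nabla u=f(x,t,u),\qquad x\in\mathbb R^N,\ t\in\mathbb R. \tag{1}$$
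Solutions, subsolutions and supersolutions are strong, that is, in $W^{2,1}_{N+1,\rm loc}$. Solutions of (1) take values in $[0,1]$. Infima and suprema of measurable functions are essential ones.

The hypotheses are those of Nadin and Rossi [NR].

* **(H0)** $A$ and $q$ are uniformly continuous, $A$ is symmetric, $0<\underline\alpha I\le A\le\overline\alpha I$, and $|q|\le Q$. The function $f$ is Carathéodory and $f(x,t,0)=0$. Uniformly in $(x,t)$, it is Lipschitz in $u\in[0,1]$ and $C^1$ near $u=0$. Thus $\mu:=\partial_uf(\cdot,\cdot,0)$ is bounded, and $f/u\to\mu$ uniformly as $u\to0$.
* **(H1)** $f(x,t,1)=0$, and $\inf_{x,t}f(x,t,u)>0$ for each $u\in(0,1)$.
* **(H2)** $0\le\mu u-f(x,t,u)\le Cu^{1+\nu}$ for $u\in[0,1]$, for some $C,\nu>0$. (It is equivalent to require the second inequality only for small $u$.)
* **(H3)** $A,q,f$ are periodic in each $x_j$, with a common period $l_j$.

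Note that (H1) and (H2) give $\inf\mu>0$.

Fix a unit vector $\xi$. A *transition wave* in direction $\xi$ [BH2] is a positive solution of (1), defined for all times, for which there is a Lipschitz function $X$ such that, uniformly,
$$u\to1\ \text{ as }x\cdot\xi-X(t)\to-\infty,\qquad u\to0\ \text{ as }x\cdot\xi-X(t)\to+\infty .$$
Its *speed* is $c=X'$. For a function $F(s,t)$ of two times $s\le t$, put
$$\lfloor F\rfloor=\liminf_{t-s\to\infty}\frac{F(s,t)}{t-s}.$$
The *least mean* $\lfloor c\rfloor$ of a bounded function $c$ is this quantity for $F=\int_s^tc$.

The two thresholds come from the linear equation $Lv=\mu v$. Let $U(t,s)$ be its evolution operator, and put
$$P_\lambda\varphi:=e^{\lambda x\cdot\xi}(L-\mu)\big(e^{-\lambda x\cdot\xi}\varphi\big)=L\varphi+2\lambda A\xi\cdot\nabla\varphi-V_\lambda\varphi,\qquad V_\lambda:=\lambda^2\,\xi\cdot A\xi+\lambda\, q\cdot\xi+\mu .$$

**The existence threshold.** For $\lambda>0$ and $s\le t$, define
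$$\eta_\lambda^s(\cdot,t)=e^{\lambda x\cdot\xi}\,U(t,s)e^{-\lambda x\cdot\xi},\qquad d_\lambda(s,t)=\frac1\lambda\ln\sup_x\eta^s_\lambda(x,t).$$
So $d_\lambda(s,t)$ is the distance that the profile $e^{-\lambda x\cdot\xi}$ travels under the linear flow between times $s$ and $t$. Say that $\lambda$ *outruns* $\lambda'$ if $\lambda<\lambda'$ and $\lfloor d_\lambda-d_{\lambda'}\rfloor>0$. Set
$$\Lambda=\{\lambda>0:\lambda\text{ outruns every }\lambda'>\lambda\text{ close enough to }\lambda\},\qquad\lambda_*=\sup\Lambda,\qquad c_*=\lfloor d_{\lambda_*}\rfloor. \tag{2}$$
This is exactly the threshold of [NR], as we check in Remark 5.

**Theorem 1.** *Assume (H0)–(H3). Then $c_*$ is a real number, and for every $\gamma>c_*$ there is a transition wave in direction $\xi$ whose speed satisfies $\lfloor c\rfloor=\gamma$.*

**The non-existence threshold.** Call $\varphi\in W^{2,1}_{N+1,\rm loc}(\mathbb R^{N+1})$ a *test function* if $\inf\varphi>0$ and both $\varphi$ and $\nabla\varphi$ are bounded. As in [BN, NR], set
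$$\kappa(\lambda)=\inf\{k:P_\lambda\varphi\le k\varphi\text{ for some test function }\varphi\},\qquad c^*=-\sup_{\lambda>0}\frac{\kappa(\lambda)}\lambda .$$
(Section 4 of the arXiv version of [NR] obtains $P_\lambda$ by the same conjugation, but misprints the sign of $2\lambda A\xi$.)

**Theorem 2.** *Assume (H0) and $\lfloor\inf_x\mu(x,\cdot)\rfloor>0$. Then $c^*$ is a real number, and the speed of every transition wave in direction $\xi$ satisfies $\lfloor c\rfloor\ge c^*$.*

### 1.2 Previous work

Theorem 1 is [NR, Theorem 2.1]. Theorem 2 is [NR, Theorem 2.2], where $A$ is also assumed to be uniformly Hölder continuous in $x$. Earlier results treated coefficients that are recurrent and uniquely ergodic in time [S1], coefficients depending only on time [NR0], and separated dependence on space and time [RR].

The proofs in [NR] are the simplest I know in this generality. Shen [S2] follows their construction to prove stability of the waves, and Vo and Trang [VT] extend their approach to cooperative systems. Zlatoš [Z] has a very short construction of KPP fronts from solutions $v$ of the linear equation. It requires the pointwise bound $\nabla v\cdot A\nabla v\le\alpha\mu v^2$ with $\alpha<1$, which is not available here.

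### 1.3 What is new

**Existence.** The proof in [NR] first constructs solutions of the linear equation defined for all times. It analyses $\Lambda$ in four steps from an approximate convexity inequality. It then uses a duality formula for the least mean [NR0, Lemma 3.2] to design a subsolution, which is glued to a constant. Finally it obtains the limit $1$ behind the front from limits of translated equations and the strong maximum principle.

We need none of these steps.

* The finite-time displacement $d_\lambda(s,t)$ is *exactly convex in $1/\lambda$*. The structure of $\Lambda$ is then just monotonicity of chord slopes.
* The inequality $\lfloor d_\lambda-d_{\lambda'}\rfloor>0$ makes the Duhamel integral of the nonlinear error converge. So the tail is estimated directly, and no subsolution has to be found there.
* One explicit barrier gives both the lower bound and the limit $1$ behind the front.

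**Non-existence.** The proof in [NR] glues a chain of subsolutions recursively and imports a lower bound on the decay of waves from [RR]. To reach the least mean, it then uses a characterization by $\omega$-limit sets, semicontinuity of $\kappa$ under limits of translations, and the gradient estimates of [PP].

We replace all of this by one subsolution. It vanishes on a moving hyperplane, so no decay bound is needed. It can be started at any time, so no limit equation is needed. This also removes the Hölder assumption on $A$.

The existence proof likewise gives more: the power $u^{1+\nu}$ in (H2) can be relaxed to a Dini condition (Remark 6). We do not address the case $\gamma=c_*$ or whether $c_*=c^*$, both left open in [NR].

**Borrowed ideas.** The use of Harnack's inequality on a period cell comes from [NR]. Convexity in the decay rate goes back at least to [BH1], and the use of a second, slightly larger rate is classical. Letting the decay rate of a subsolution vary is the idea of [NR, §4.1]. Our way of doing so is in the spirit of Evans's perturbed test functions [E].

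### 1.4 Classical tools

We use only the following facts; see [L, Chapter VII] and [KS].

1. **Solvability and comparison.** The linear Cauchy problem is uniquely solvable for continuous data of at most exponential growth. When $f(x,t,1)=0$, so is the Cauchy problem for (1) with continuous data in $[0,1]$. In these classes the comparison principle holds, both in the whole space and in moving half-spaces.
2. **Duhamel's formula**, combined with comparison. If $(L-\mu)w\le h$ for $t>s$, where $w$ and $h$ are continuous and of at most exponential growth, then
$$w(t)\le U(t,s)w(s)+\int_s^tU(t,r)h(r)\,dr.$$
3. **Compactness.** By interior $W^{2,1}_p$ estimates, a sequence of solutions of (1) on $\{t>s_n\}$, with $s_n\to-\infty$, has a subsequence converging locally uniformly to a solution on $\mathbb R^{N+1}$.
4. **Harnack's inequality.** If $B$ is a ball and $\eta\ge0$ solves $P_\lambda\eta=0$ on $\mathbb R^N\times(t-2,\infty)$, then $\sup_B\eta(\cdot,t-1)\le C\inf_B\eta(\cdot,t)$, with $C$ independent of $\eta$ and $t$.

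## 2. Existence

In this section we assume (H0)–(H3).

### 2.1 The linear flow

**Lemma 3.** *Let $s<t$.*

**(a)** $\displaystyle\underline\alpha\lambda-Q+\frac{\inf\mu}\lambda\le\frac{d_\lambda(s,t)}{t-s}\le\overline\alpha\lambda+Q+\frac{\sup\mu}\lambda$.

**(b)** *$d_\lambda(s,t)$ is a convex function of $1/\lambda$.*

**(c)** *There is $K=K(\lambda)$, independent of $s$ and $t$, such that*
$$K^{-1}e^{-\lambda(x\cdot\xi-d_\lambda(s,t))}\le U(t,s)e^{-\lambda x\cdot\xi}\le e^{-\lambda(x\cdot\xi-d_\lambda(s,t))}.$$

*Proof.* (a) The function $\eta=\eta^s_\lambda$ solves $P_\lambda\eta=0$ with $\eta(\cdot,s)=1$. By comparison,
$$e^{(t-s)\inf V_\lambda}\le\eta(\cdot,t)\le e^{(t-s)\sup V_\lambda}. \tag{3}$$

(b) Let $1/\lambda=\tau_1/\lambda_1+\tau_2/\lambda_2$, with $\tau_i>0$ and $\tau_1+\tau_2=1$. The numbers $a_i=\tau_i\lambda/\lambda_i$ satisfy $a_1+a_2=1$ and $a_1\lambda_1+a_2\lambda_2=\lambda$. Hölder's inequality for the positive linear functional $g\mapsto(U(t,s)g)(x)$ gives
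$$\eta^s_\lambda\le(\eta^s_{\lambda_1})^{a_1}(\eta^s_{\lambda_2})^{a_2}.$$
Hence $d_\lambda\le\tau_1d_{\lambda_1}+\tau_2d_{\lambda_2}$.

(c) The claim is that $\sup\eta(\cdot,t)\le K\inf\eta(\cdot,t)$. For $t\le s+2$ this follows from (3). By uniqueness $\eta$ is periodic in $x$. So for $t>s+2$, comparison and Harnack's inequality on a ball containing a period cell give
$$\sup\eta(\cdot,t)\le e^{\sup V_\lambda}\sup\eta(\cdot,t-1)\le K\inf\eta(\cdot,t).\qquad\square$$

**Lemma 4.** *We have $0<\lambda_*<\infty$, and every $\gamma>c_*$ equals $\lfloor d_\lambda\rfloor$ for some $\lambda\in\Lambda$.*

*Proof.* By (b), the chord slope
$$\frac{d_\lambda(s,t)-d_{\lambda'}(s,t)}{1/\lambda-1/\lambda'}$$
can only grow when $\lambda$ or $\lambda'$ decreases. So the relation "$\lambda$ outruns $\lambda'$" is preserved when we decrease either number, as long as $\lambda<\lambda'$. In particular, if $\lambda$ outruns some $\lambda'$, then $(0,\lambda]\subset\Lambda$. Hence $(0,\lambda_*)\subset\Lambda$.

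By (a), every small $\lambda$ outruns $1$, so $\lambda_*>0$. If $\lambda\in\Lambda$ and $\lambda>1$, then $1$ outruns $\lambda$. By (a) this fails for large $\lambda$, so $\lambda_*<\infty$ and $c_*$ is finite.

The functions $p\mapsto d_{1/p}(s,t)/(t-s)$ are convex, and locally bounded uniformly in $s<t$. They are therefore locally Lipschitz uniformly in $s<t$, and so $\lambda\mapsto\lfloor d_\lambda\rfloor$ is continuous. It equals $c_*$ at $\lambda_*$, and by (a) it tends to $+\infty$ as $\lambda\to0$. Hence it takes the value $\gamma$ in $(0,\lambda_*)$. $\square$

### 2.2 Proof of Theorem 1

By Lemma 4, choose $\lambda\in\Lambda$ with $\lfloor d_\lambda\rfloor=\gamma$. Then choose $\theta\in(0,\nu]$ such that $\lambda$ outruns $\lambda'=(1+\theta)\lambda$. All constants below are independent of $x$ and of the times $r,s,t$.

**Step 1: the moving frame.** For $r\le s\le t$, the identity $U(t,r)=U(t,s)U(s,r)$ and Lemma 3(c) give
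$$d_\lambda(r,t)-d_\lambda(r,s)=d_\lambda(s,t)+O(1).$$
Hence $Y(t)=\limsup_{r\to-\infty}\,[d_\lambda(r,t)-d_\lambda(r,0)]$ is finite, and $Y(t)-Y(s)=d_\lambda(s,t)+O(1)$.

Let $X$ interpolate $Y$ linearly between integer times. By Lemma 3(a), the increments of $Y$ over intervals of length at most $1$ are bounded. So $X$ is Lipschitz, $X-Y$ is bounded, and
$$X(t)-X(s)=d_\lambda(s,t)+O(1).$$
In particular $\lfloor X'\rfloor=\gamma$.

Put $z=x\cdot\xi-X(t)$ and $E=e^{-\lambda z}$. Since $\lambda$ outruns $\lambda'$, there is $\delta>0$ such that $\lambda'(d_\lambda-d_{\lambda'})(s,t)\ge\delta(t-s)-C$ for all $s\le t$; short intervals are covered by Lemma 3(a). Lemma 3(c), applied to $\lambda$ and to $\lambda'$, now gives
$$C^{-1}E(t)\le U(t,s)E(s)\le CE(t),\qquad U(t,s)\big[E(s)^{1+\theta}\big]\le Ce^{-\delta(t-s)}E(t)^{1+\theta}. \tag{4}$$

Fix $s$, and let $u$ solve (1) for $t>s$ with $u(s)=\min(1,E(s))$. We bound $u$ independently of $s$.

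**Step 2: ahead of the front.** Let $v(t)=U(t,s)E(s)$. By (H2), comparison and (4), we have $u\le v\le CE$. Therefore
$$(L-\mu)(v-u)=\mu u-f(x,t,u)\le Cu^{1+\theta}\le CE^{1+\theta}.$$
At time $s$ we have $v-u=(E-1)_+\le E^{1+\theta}$. Duhamel's formula and (4) give
$$v(t)-u(t)\le C\Big(1+\int_s^te^{-\delta(t-r)}\,dr\Big)E(t)^{1+\theta}\le CE(t)^{1+\theta}.$$
So, for some $M\ge1$,
$$M^{-1}e^{-\lambda z}-Me^{-\lambda'z}\le u\le Me^{-\lambda z}. \tag{5}$$
Fix $R>0$ such that the left side is positive for all $z\ge R$, and let $\omega$ be its value at $z=R$. Then $0<\omega<e^{-\lambda R}<1$.

**Step 3: behind the front.** Let $\beta\in(\omega,1)$. We claim that, for some $\varepsilon\in(0,1)$ independent of $s$,
$$u\ge g(z):=\beta-(\beta-\omega)e^{\varepsilon(z-R)}\qquad\text{for }z\le R,\ t\ge s. \tag{6}$$
In this region $\omega\le g\le\beta$. The function $b\mapsto\inf_{x,t}f(x,t,b)$ is Lipschitz and positive on $(0,1)$, so it has a positive minimum on $[\omega,\beta]$. Hence, for small $\varepsilon$,
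$$Lg=(q\cdot\xi-X')g'-(\xi\cdot A\xi)g''\le C\varepsilon\le f(x,t,g).$$
On $z=R$ we have $g=\omega\le u$ by (5). If also $\varepsilon\le\lambda\omega$, then
$$g(z)\le\omega+\varepsilon(R-z)\le\omega e^{\lambda(R-z)}\le e^{-\lambda z},$$
so $g\le u$ at time $s$. Comparison proves (6).

**Conclusion.** Let $s\to-\infty$. By compactness we obtain a solution of (1) on $\mathbb R^{N+1}$ that satisfies (5), and satisfies (6) for every $\beta\in(\omega,1)$. These bounds show that it is positive, and that it tends uniformly to $0$ as $z\to+\infty$ and to $1$ as $z\to-\infty$. It is a transition wave with speed $X'$, and $\lfloor X'\rfloor=\gamma$. $\blacksquare$

## 3. Non-existence: proof of Theorem 2

**Step 1: bounds on $\kappa$.** Let $\mu_0(t)=\inf_x\mu(x,t)$. By hypothesis there are $T,m>0$ such that $\frac1T\int_t^{t+T}\mu_0\ge m$ for all $t$. The function
$$\sigma(t)=\frac1T\int_0^T\!\!\int_t^{t+r}\mu_0(\tau)\,d\tau\,dr$$
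is bounded and Lipschitz, and $\sigma'+\mu_0\ge m$. So $\varphi_0=e^{-\sigma(t)}$ is a test function, and
$$P_\lambda\varphi_0\le(-\underline\alpha\lambda^2+Q\lambda-m)\varphi_0\qquad\text{for all }\lambda\ge0. \tag{7}$$
Hence $\kappa(0)<0$ and $c^*\ge-Q$.

If a test function satisfies $P_\lambda\varphi\le k\varphi$, comparison gives $\varphi\le(\sup\varphi)\,e^{(k+\sup V_\lambda)t}$ for $t\ge0$. Since $\inf\varphi>0$, this forces $k\ge-\sup V_\lambda$. Hence $c^*<\infty$.

**Step 2: finitely many test functions serve all decay rates.** Fix $\gamma<c^*$. Then $\kappa(\lambda)+\gamma\lambda<0$ for all $\lambda\ge0$. We claim that each $\lambda_0\in[0,\infty]$ has a test function $\varphi$ and a number $\delta>0$ such that, outside one null set,
$$(P_\lambda+\gamma\lambda)\varphi\le-\delta(1+\lambda^2)\varphi \tag{8}$$
for all finite $\lambda$ near $\lambda_0$.

For finite $\lambda_0$ this follows from the definition of $\kappa(\lambda_0)$. Indeed $\nabla\varphi/\varphi$ is bounded, so $|(P_\lambda-P_{\lambda_0})\varphi|\le C|\lambda-\lambda_0|\varphi$ for $\lambda$ near $\lambda_0$. For $\lambda_0=\infty$ it follows from (7).

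Write $\lambda=\tan y$ with $y\in[0,\pi/2]$. By compactness there are finitely many test functions $\varphi_i$, one $\delta>0$, and a smooth partition of unity $(\chi_i)$ on $[0,\pi/2]$, such that $\varphi_i$ satisfies (8) whenever $y<\pi/2$ and $\chi_i(y)>0$. We choose each $\chi_i$ constant near $0$, and extend it by that constant to $y<0$.

**Step 3: the subsolution.** For $n\ge2$ and $a\in\mathbb R$, put $y=(x\cdot\xi-\gamma t-a)/n$. On the moving half-space $\{y<\pi/2\}$ define
$$\lambda=\tan y_+,\qquad\rho=\cos^ny_+,\qquad W=\sum_i\chi_i(y)\,\varphi_i(x,t),\qquad w=\rho W,$$
where $y_+=\max(y,0)$. The function $W$ lies between two positive constants independent of $n$ and $a$, and $w$ extends continuously by $0$ to $\{y=\pi/2\}$.

The function $\rho$ is $C^{1,1}$, with
$$\partial_t\rho=\gamma\lambda\rho,\qquad\nabla\rho=-\lambda\rho\,\xi,\qquad\nabla^2\rho=\Big(\lambda^2-\frac{1+\lambda^2}n\mathbf 1_{\{y>0\}}\Big)\rho\;\xi\otimes\xi .$$
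Evaluate the coefficients of $P_\lambda$ at the local value of $\lambda$. Then
$$\rho^{-1}(L-\mu)w\le(P_\lambda+\gamma\lambda)W+\overline\alpha\,\frac{1+\lambda^2}n\,W .$$
Writing $\chi_i$ for $\chi_i(y)$, the product rule gives
$$(P_\lambda+\gamma\lambda)W=\sum_i\chi_i\,(P_\lambda+\gamma\lambda)\varphi_i+\sum_i\Big[\varphi_i\,(L\chi_i+2\lambda A\xi\cdot\nabla\chi_i)-2A\nabla\chi_i\cdot\nabla\varphi_i\Big].$$
By (8), the first sum is at most $-\delta(1+\lambda^2)W$. Every derivative of $\chi_i(y)$ carries a factor $1/n$, so the second sum is at most $C(1+\lambda)/n$. Thus
$$(L-\mu)w\le\Big(-\delta+\frac Cn\Big)(1+\lambda^2)\,w,$$
with $C$ independent of $n$ and $a$.

Fix $n$ so large that $(L-\mu)w\le-\frac\delta2w$. By (H0), $f(x,t,b)\ge(\mu-\frac\delta2)b$ for all small $b\ge0$, uniformly in $(x,t)$. So there is $\varepsilon>0$, independent of $a$, such that $\varepsilon w\le\frac12$ and $\varepsilon w$ is a subsolution of (1) in $\{y<\pi/2\}$.

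**Step 4: comparison.** Let $u$ be a transition wave with position $X$, and let $\omega=\varepsilon\min_i\inf\varphi_i>0$. Choose $R$ such that
$$u\ge\tfrac12\ \text{ where }x\cdot\xi\le X(t)-R,\qquad u<\omega\ \text{ where }x\cdot\xi\ge X(t)+R.$$
Given any time $s$, take $a=X(s)-\gamma s-R-n\pi/2$. At time $s$ the half-space $\{y<\pi/2\}$ is $\{x\cdot\xi<X(s)-R\}$, where $\varepsilon w\le\frac12\le u$. By comparison, $u\ge\varepsilon w$ in $\{y<\pi/2\}$ for all $t\ge s$.

In particular $u\ge\omega$ on $\{y=0\}$, so $\gamma t+a<X(t)+R$. That is,
$$X(t)-X(s)\ge\gamma(t-s)-2R-\frac{n\pi}2\qquad\text{for all }s\le t .$$
Hence $\lfloor c\rfloor\ge\gamma$. Since $\gamma<c^*$ was arbitrary, $\lfloor c\rfloor\ge c^*$. $\blacksquare$

## 4. Remarks

**Remark 5 (the threshold $c_*$ is that of [NR]).** Nadin and Rossi take a positive, space-periodic solution $\tilde\eta$ of $P_\lambda\tilde\eta=0$ defined for all times, and a bounded function $c_\lambda$ with
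$$\int_s^tc_\lambda=\frac1\lambda\ln\frac{\sup\tilde\eta(\cdot,t)}{\sup\tilde\eta(\cdot,s)}+O(1).$$
Their $\Lambda$, $\lambda_*$ and $c_*$ are given by (2), with $\int_s^tc_\lambda$ in place of $d_\lambda(s,t)$.

The last line of the proof of Lemma 3 applies to $\tilde\eta$, and gives $\sup\tilde\eta(\cdot,s)\le K\inf\tilde\eta(\cdot,s)$. By comparison,
$$K^{-1}\eta^s_\lambda\le\frac{\tilde\eta}{\sup\tilde\eta(\cdot,s)}\le\eta^s_\lambda\qquad\text{for }t\ge s.$$
Hence $\int_s^tc_\lambda=d_\lambda(s,t)+O(1)$. So the two definitions agree, and our waves have the same speeds as theirs.

**Remark 6 (a Dini condition suffices).** Theorem 1 remains true if (H2) is weakened to
$$0\le\mu u-f(x,t,u)\le u\,h(u),\qquad\int_0^1\frac{h(b)}b\,db<\infty,$$
with $h$ continuous and nondecreasing. A condition of this type is used in [Z].

Only Step 2 of §2.2 changes. Take any $\theta>0$ such that $\lambda$ outruns $(1+\theta)\lambda$. For $b\in(0,1]$ and $u\in[0,1]$, the cases $u\le b$ and $u>b$ show that
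$$uh(u)\le h(b)\,u+h(1)\,b^{-\theta}u^{1+\theta}.$$
In the Duhamel integral, use this at time $r$ with $b=b_0e^{-\delta(t-r)/(2\theta)}$, where $b_0\in(0,1]$. By (4),
$$v-u\le CE\int_0^{b_0}\frac{h(b)}b\,db+Cb_0^{-\theta}E^{1+\theta},$$
with $C$ independent of $b_0$. For small $b_0$ the first term is at most $v/2$, and (5) follows.

**Remark 7 (non-periodic media).** Periodicity was used only for the lower bound in Lemma 3(c), and only at the chosen $\lambda$. Without (H3), the same proof gives a wave with $\lfloor c\rfloor=\lfloor d_\lambda\rfloor$ for every $\lambda\in\Lambda$ at which that bound holds. By the comparison in Remark 5, this covers the criterion of [NR, §3.5].
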